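\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\rk}{\mathrm k}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\CS}{\mathcal S}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\Pinj}{P^{\mathrm{inj}}}
\newcommand{\Psur}{P^{\mathrm{sur}}}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fh}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
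\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Twisted linear and Shalika periods]
{A short proof of the uniqueness of twisted linear and Shalika periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Chen and Sun on the uniqueness of
twisted linear periods and twisted Shalika periods for $\GL_{2n}$ over a
local field of characteristic zero. One argument covers all such fields and
all twisting characters. It rests on a single symmetry of invariant
distributions on pairs of matrices, which is proved without classifying
any orbits.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\rk$ is a local field of characteristic zero, $\psi$ is a
non-trivial unitary character of $\rk$, and $n\geq1$. Put
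$G:=\GL_{2n}(\rk)$, and write $M$ for the algebra of $n\times n$ matrices
over $\rk$. Consider the Shalika subgroup
\[
 S:=\left\{\mat ab0a \;\middle|\; a\in\GL_n(\rk),\ b\in M\right\}\subset G,
\]
and let $\psi_S$ be any character of $S$ whose value at $\smat1b01$ is
$\psi(\tr b)$ for all $b\in M$.

\begin{introtheorem}\label{A}
If $\pi$ is an irreducible admissible smooth representation of $G$, then
\[
 \dim\Hom_S(\pi,\psi_S)\leq1.
\]
\end{introtheorem}

For archimedean $\rk$, the representation $\pi$ is understood to be a
Casselman--Wallach representation, and linear functionals are required to be
continuous. For non-archimedean $\rk$, smooth functions are the locally
constant ones, Schwartz functions are those in $\Cc$, every distribution
counts as tempered, and continuity conditions on linear functionals are void.

When $\psi_S$ is trivial on the block diagonal part of $S$, Theorem \ref{A}
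goes back to Jacquet--Rallis \cite{JR} and Aizenbud--Gourevitch--Jacquet
\cite{AGJ}. In general it is \cite[Theorem A]{CS}, due to Chen and Sun.
Like these authors, we derive it from a statement about the block diagonal
subgroup $H:=\GL_n(\rk)\times\GL_n(\rk)$ of $G$.

\begin{introtheorem}\label{B}
If $\pi$ is an irreducible admissible smooth representation of $G$ and
$\chi$ is any character of $H$, then
\[
 \dim\Hom_H(\pi,\chi)\leq1.
\]
\end{introtheorem}

The case $\chi=1$ was settled in \cite{JR} for non-archimedean fields and in
\cite{AG} for archimedean fields. Chen and Sun \cite[Theorem B]{CS} obtained
the bound outside a countable set of characters, which is finite if $\rk$ is
non-archimedean. The exceptions were recently removed by Li--Lu--Xiao
\cite{LLX} for non-archimedean fields and, by an unrelated method, by
Li--Xiao \cite{LX} for archimedean fields. Those two papers also treat
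unequal blocks and quaternion algebras, which we do not. Thus Theorems
\ref{A} and \ref{B} are known, and our contribution is a shorter proof that
works for all $\rk$ at once.

The papers \cite{CS,LLX,LX} show that equivariant generalized functions on
$G$ are invariant under transposition. We bypass that statement by using
another anti-involution. Write
\[
 \chi(\diag(a,d))=\gamma_0(\det a)\,\gamma_1(\det d),
\]
where $\gamma_0$ and $\gamma_1$ are characters of $\rk^\times$, and put
\[
 \eta:=\gamma_0\gamma_1,\qquad w:=\mat0110,\qquad
 g^*:=wg^{-1}w\quad(g\in G).
\]
Then
\begin{equation}\label{chistar}
 \eta(\det h)\,\chi(h^*)=\chi(h),\qquad h\in H.
\end{equation}

\begin{introtheorem}\label{C}
Suppose that a tempered generalized function $f$ on $G$ satisfies
$f(hg)=f(gh)=\chi(h)f(g)$ for all $h\in H$. Then
\[
 f(g)=\eta(\det g)\,f(g^*).
\]
\end{introtheorem}

Theorem \ref{B} follows from this and two classical results. The first is
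the Gelfand--Kazhdan criterion (\cite{GK}, \cite[Theorem 2.3]{SZ}; see
\cite[Theorem 1.1]{CSW} for a formulation covering all $\rk$). Let $G'$ be a
reductive group over $\rk$, let $\chi'$ be a character of a closed subgroup
$H'$, and let $\sigma$ be a continuous anti-automorphism of $G'$. Assume that
$\sigma$ fixes every tempered generalized function on $G'$ which transforms
by $\chi'$ under both left and right multiplication by $H'$. The criterion
says that
\[
 \dim\Hom_{H'}(\pi',\chi')\cdot
 \dim\Hom_{H'}(\pi'^\vee,\chi'^{-1})\leq1
\]
for every irreducible admissible smooth representation $\pi'$ of $G'$, with
contragredient $\pi'^\vee$. We take
\[
 G'=G\times\rk^\times,\quad H'=H\times\rk^\times,\quad
 \chi'=\chi\otimes\eta,\quad \pi'=\pi\otimes\eta,\quad
 \sigma(g,t)=(g^*,t\det g).
\]
The generalized functions in question are the products $f(g)\eta(t)$ with
$f$ as in Theorem \ref{C}, and that theorem says that $\sigma$ fixes them.
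Hence
\[
 \dim\Hom_H(\pi,\chi)\cdot\dim\Hom_H(\pi^\vee,\chi^{-1})\leq1.
\]
The second result is that $\pi^\vee$ is isomorphic to the composite of $\pi$
with the inverse transpose (\cite{GK}, \cite[Section 2.4]{AGS}). The inverse
transpose preserves $H$ and inverts $\chi$. So the two dimensions above are
equal, and Theorem \ref{B} follows.

The advantage of $g\mapsto g^*$ is that $\chi$ disappears on linearization.
Only the following untwisted statement is left.

\begin{introtheorem}\label{D}
Suppose that a tempered generalized function $f$ on $M\times M$ satisfies
$f(gxh^{-1},hyg^{-1})=f(x,y)$ for all $g,h\in\GL_n(\rk)$. Then
$f(x,y)=f(y,x)$.
\end{introtheorem}

This symmetry also lies at the heart of \cite{JR,AG}. There, as in
\cite{CS}, one descends to the nilpotent cone, estimates weights of
$\mathfrak{sl}_2$-triples orbit by orbit, and applies a homogeneity theorem.
We prove it directly. A partial Fourier transform turns $f$ into a
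distribution on matrix pencils $a+tb$. The antisymmetric part of $f$
vanishes on regular pencils by a change of variables. It then vanishes on
singular pencils because, for such distributions, the Fourier transform
shifts by one the least degree of a polynomial solution of $(a+tb)v=0$.

The closest earlier argument is that of \cite{LLX}. The partial Fourier
transform to pencils, the covering of the regular pencils by translates of
one chart, and the use of a Radon transform together with duality of
Grassmannians all appear there. In that paper singular pencils are handled
through Kronecker's canonical form, modular characters of stabilizers,
Rosenlicht's theorem and Bernstein's localization principle, and two linear
symmetries are fed into generalized Harish-Chandra descent. The archimedean
proof in \cite{LX} uses Gaussians and semi-invariants of quivers instead.
None of these tools is needed below. The degree shift replaces the study of
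singular orbits, and $n+1$ explicit slices replace the general theory of
descent. The shift is the familiar effect of a reflection functor of
Bernstein--Gelfand--Ponomarev \cite{BGP} on the Kronecker quiver. Lemma
\ref{radon} is an elementary analogue of Rallis's description of
coinvariants of the Weil representation \cite{Ra}.

Section \ref{s2} contains the linear algebra of pencils. Theorem \ref{D} is
proved in Section \ref{s3}, and Theorem \ref{C} in Section \ref{s4}. Section
\ref{s5} deduces Theorem \ref{A} from Theorem \ref{B}.

\section{Matrix pencils}\label{s2}

\subsection{Linked pencils}
A \emph{pencil} is an element $p=(a,b)$ of $P:=M\times M$. For $g,h\in M$ we
write $gph:=(gah,gbh)$. We equip $P$ with the non-degenerate alternating form
\[
 \langle p,q\rangle:=\tr(b'a-a'b),\qquad p=(a,b),\ q=(a',b').
\]

Call $p$ \emph{injective} if the $2n\times n$ matrix
$\left[\begin{smallmatrix}a\\b\end{smallmatrix}\right]$ has rank $n$, and call
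$q$ \emph{surjective} if the $n\times2n$ matrix $[\,b'\ \ {-a'}\,]$ has rank
$n$. These conditions define open subsets $\Pinj$ and $\Psur$ of $P$. Let
$\Gr$ be the compact manifold of $n$-dimensional subspaces of $\rk^{2n}$.
Taking the image of the first matrix, and the kernel of the second, gives maps
\begin{equation}\label{bundles}
 \Pinj\longrightarrow\Gr\longleftarrow\Psur.
\end{equation}
Both are principal $\GL_n(\rk)$-bundles, the first for right multiplication
and the second for left multiplication.

\begin{dfn}
Pencils $p=(a,b)\in\Pinj$ and $q=(a',b')\in\Psur$ are \emph{linked} if they
have the same image in $\Gr$, that is, if $a'b=b'a$.
\end{dfn}

Every injective pencil is therefore linked to some surjective one.

\begin{lem}\label{link}
Let $p=(a,b)\in\Pinj$ and $q=(a',b')\in\Psur$ be linked.

\noindent
{\rm(a)} The annihilator of the subspace $pM\subset P$ is $Mq$.

\noindent
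{\rm(b)} If $a'$ is invertible, then so is $a$.
\end{lem}

\begin{proof}
We have $\langle ph,gq\rangle=\tr(g(b'a-a'b)h)=0$, and both subspaces have
dimension $n^2$. This gives (a). In (b), if $av=0$, then $a'bv=b'av=0$. So
$bv=0$, and $v=0$ because $p$ is injective.
\end{proof}

\subsection{A filtration}
For $d\geq0$, let $P_d$ be the set of pencils $(a,b)$ for which the equation
\[
 (a+tb)\,v=0,\qquad v\in\rk[t]^n,
\]
has no non-zero solution of degree less than $d$. The sets
$P=P_0\supset P_1\supset\cdots$ are open, and they are stable under left and
right multiplication by $\GL_n(\rk)$.

\begin{lem}\label{cramer}
If $(a,b)\in P_n$, then $a+sb$ is invertible for some $s\in\rk$.
\end{lem}

\begin{proof}
Otherwise $a+tb$ has rank $r<n$ over $\rk(t)$, since $\rk$ is infinite.
Cramer's rule then gives a non-zero solution $v$ whose non-zero entries are,
up to sign, $r\times r$ minors of $a+tb$. Its degree is at most $r<n$.
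\end{proof}

\begin{lem}\label{shift}
Let $p\in\Pinj$ and $q\in\Psur$ be linked. If $q\in P_d$, then
$p\in P_{d+1}$.
\end{lem}

\begin{proof}
Write $p=(a,b)$ and $q=(a',b')$. Suppose that $(a+tb)v=0$ with $v\neq0$ of
degree at most $d$, and put $u:=bv$. Then $tu=-av$. So $u\neq0$ because $p$
is injective, and $\deg u<d$. Moreover
\[
 (a'+tb')u=a'bv+tb'bv=b'(a+tb)v=0.
\]
Hence $q\notin P_d$.
\end{proof}

\section{A vanishing theorem on the space of pencils}\label{s3}

\subsection{Statement}
Let $\abs{\,\cdot\,}$ be the normalized absolute value of $\rk$. Integrals
over $M$ are taken against the Haar measure that is self-dual for
$\psi(\tr xy)$. Thus $d^\times h:=\abs{\det h}^{-n}dh$ is a Haar measure on
$\GL_n(\rk)$. For $\Phi$ in the Schwartz space $\CS(P)$, put
\[
 \widehat\Phi(p):=\int_P\Phi(q)\,\psi(\langle p,q\rangle)\,dq,
 \qquad \Phi^{g,h}(p):=\Phi(gph).
\]

\begin{thm}\label{vanish}
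Let $T$ be a tempered distribution on $P$ such that
\begin{equation}\label{equiv}
 T(\Phi^{g,h})=\abs{\det gh}^{-n}\,T(\Phi)
\end{equation}
and
\begin{equation}\label{odd}
 T(\widehat\Phi)=-T(\Phi)
\end{equation}
for all $\Phi\in\CS(P)$ and $g,h\in\GL_n(\rk)$. Then $T=0$.
\end{thm}

We fix such a $T$ until the end of Section \ref{within}.

\subsection{Pencils of lower rank}

\begin{lem}\label{rank}
Let $\Omega\subset P$ be open and stable under right multiplication by
$\GL_n(\rk)$. Let $D$ be a distribution on $\Omega$ with
$D(\Phi^{1,h})=\abs{\det h}^{-n}D(\Phi)$ for all $h\in\GL_n(\rk)$. If $D$
vanishes on $\Omega\cap\Pinj$, then $D=0$. The same holds for left
multiplication, with $\Psur$ in place of $\Pinj$.
\end{lem}

\begin{proof}
The second assertion follows from the first by transposing $a$ and $b$. For
the first, view a pencil as a $2n\times n$ matrix with columns
$v_1,\dots,v_n$. Suppose that $D\neq0$, and let $r<n$ be the largest rank
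that occurs in $\supp D$. After a right multiplication, we find
$p_0\in\supp D$ whose first $r$ columns are independent and whose last column
is zero. Let $W\subset\rk^{2n}$ be a complement to the span of these $r$
columns.

Choose an open neighborhood $N\subset(\rk^{2n})^{n-1}$ of the first $n-1$
columns of $p_0$ such that $N\times\{0\}\subset\Omega$, and such that
$v_1,\dots,v_r$ remain a basis of a complement to $W$ throughout $N$. Since
$\Omega$ is open and stable under scaling $v_n$, it contains
$N\times\rk^{2n}$. We identify the latter set with $N\times\rk^r\times W$ by
writing
\[
 v_n=u_1v_1+\dots+u_rv_r+y,\qquad u\in\rk^r,\ y\in W.
\]
On this set $D$ is supported in $\{y=0\}$, by the maximality of $r$. It is
also invariant under translations in $u$, which are right multiplications by
unipotent matrices. Hence for each $\phi\in\Cc(N)$ there is a distribution
$D_\phi$ on $W$, supported at the origin, with
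\[
 D(\phi\otimes\alpha\otimes\omega)=D_\phi(\omega)\int_{\rk^r}\alpha(u)\,du,
 \qquad \alpha\in\Cc(\rk^r),\ \omega\in\Cc(W).
\]
Scaling $v_n$ by $t\in\rk^\times$ scales both $u$ and $y$. So the
equivariance of $D$ gives
\[
 D_\phi(\omega)=\abs t^{\,n-r}\,D_\phi\bigl(y\mapsto\omega(ty)\bigr).
\]
The last factor stays bounded as $t\to0$, because $D_\phi$ is supported at
the origin. Therefore $D_\phi=0$ for all $\phi$. Thus $D$ vanishes near
$p_0$, a contradiction.
\end{proof}

\subsection{The Radon transform}
For $\Phi\in\CS(P)$, define
\[
 R\Phi(p):=\int_M\Phi(ph)\,dh,\qquad p\in\Pinj.
\]
This gives a continuous linear map $R:\CS(P)\to C^\infty(\Pinj)$, and
\begin{equation}\label{Rhom}
 R\Phi(ph)=R(\Phi^{1,h})(p)=\abs{\det h}^{-n}R\Phi(p),
 \qquad h\in\GL_n(\rk).
\end{equation}
Fix $\beta\in\Cc(\Pinj)$ such that
\[
 \int_{\GL_n(\rk)}\beta(ph)\,d^\times h=1\qquad\text{for all }p\in\Pinj.
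\]
To construct it, use the compactness of $\Gr$ to choose a non-negative test
function that is not identically zero on any fiber of $\Pinj\to\Gr$, and
divide it by its fiber integral.

\begin{lem}\label{radon}
For all $\Phi\in\CS(P)$, we have $T(\Phi)=T(\beta\cdot R\Phi)$.
\end{lem}

\begin{proof}
By \eqref{equiv} and \eqref{Rhom}, the tempered distribution
$D(\Phi):=T(\Phi)-T(\beta\cdot R\Phi)$ has the equivariance required in Lemma
\ref{rank}. If $\Phi\in\Cc(\Pinj)$, then \eqref{equiv} gives
\[
 T(\beta\cdot R\Phi)=\int_{\GL_n(\rk)}T(\beta\cdot\Phi^{1,h})\,dh
 =\int_{\GL_n(\rk)}T(\beta^{1,h^{-1}}\cdot\Phi)\,d^\times h=T(\Phi).
\]
Here the integrands vanish for $h$ outside a compact set. So $D$ vanishes on
$\Pinj$, and $D=0$ by Lemma \ref{rank}.
\end{proof}

Together with \eqref{odd}, this gives
\begin{equation}\label{key}
 T(\Phi)=-T(\beta\cdot R\widehat\Phi),\qquad\Phi\in\CS(P).
\end{equation}
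The integral of $\widehat\Phi$ over a subspace is, up to the normalization of
measures, the integral of $\Phi$ over its annihilator. By Lemma \ref{link}(a),
whenever $p\in\Pinj$ and $q\in\Psur$ are linked there is thus a constant
$c(p,q)>0$ such that
\begin{equation}\label{poisson}
 R\widehat\Phi(p)=c(p,q)\int_M\Phi(gq)\,dg.
\end{equation}
For $p=q=(1,z)$ the constant is $1$. Indeed, by Fourier inversion,
\begin{equation}\label{chart}
 R\widehat\Phi(1,z)=\int_M\int_P\Phi(a,b)\,\psi\bigl(\tr((b-az)h)\bigr)
 \,da\,db\,dh=\int_M\Phi(a,az)\,da.
\end{equation}

\subsection{Reduction to singular pencils}

\begin{prp}\label{regular}
The distribution $T$ vanishes on $P_n$.
\end{prp}

\begin{proof}
Let $U\subset P$ be the set where $a$ is invertible. Use the coordinates
$(a,z)\in\GL_n(\rk)\times M$ on $U$ given by $b=za$. Right multiplication
moves only $a$. So by \eqref{equiv} there is a distribution $T_0$ on $M$ with
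\[
 T(\Phi)=\int_{\GL_n(\rk)}T_0\bigl(z\mapsto\Phi(a,za)\bigr)\,da,
 \qquad\Phi\in\Cc(U).
\]
Left multiplication by $g$ sends $(a,z)$ to $(ga,gzg^{-1})$. So, again by
\eqref{equiv}, $T_0$ is invariant under conjugation.

Given $\Phi\in\Cc(U)$, define $\Phi'\in\Cc(U)$ by
$\Phi'(a,b):=\Phi(a,aba^{-1})$. Then
\[
 \Phi'(a,za)=\Phi(a,az)=\Phi\bigl(a,(aza^{-1})a\bigr),
\]
and the invariance of $T_0$ gives $T(\Phi')=T(\Phi)$.

We claim that $R\widehat\Phi=R\Phi'$. At the points $(1,z)$ this is
\eqref{chart}, and it extends to $U$ by \eqref{Rhom}. At a point of
$\Pinj\setminus U$ both sides are zero: the right side by its definition, and
the left side by \eqref{poisson} and Lemma \ref{link}(b). Now \eqref{key} and
Lemma \ref{radon} yield
\[
 T(\Phi)=-T(\beta\cdot R\Phi')=-T(\Phi')=-T(\Phi).
\]
Thus $T$ vanishes on $U$.

For $s\in\rk$, the map $(a,b)\mapsto(a+sb,b)$ preserves
$\langle\,,\,\rangle$ and commutes with left and right multiplication. It
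therefore carries $T$ to another distribution satisfying \eqref{equiv} and
\eqref{odd}. Hence $T$ vanishes on the open set where $a+sb$ is invertible.
By Lemma \ref{cramer}, these sets cover $P_n$.
\end{proof}

\subsection{Reduction within the singular pencils}\label{within}

\begin{prp}\label{singular}
Let $d\geq0$. If $T$ vanishes on $P_{d+1}$, then it vanishes on $P_d$.
\end{prp}

\begin{proof}
Let $\Phi\in\Cc(P_d\cap\Psur)$, and let $C$ be the set of injective pencils
linked to some point of $\supp\Phi$. It is closed in $\Pinj$, being the
preimage of a compact subset of $\Gr$ under \eqref{bundles}. By
\eqref{poisson}, $R\widehat\Phi$ is zero outside $C$. By Lemma \ref{shift},
$C\subset P_{d+1}$. Hence $\beta\cdot R\widehat\Phi\in\Cc(P_{d+1})$, and
\eqref{key} gives $T(\Phi)=0$. So $T$ vanishes on $P_d\cap\Psur$, and by
Lemma \ref{rank} it vanishes on $P_d$.
\end{proof}

Since $P_0=P$, Propositions \ref{regular} and \ref{singular} prove Theorem
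\ref{vanish}.

\subsection{Proof of Theorem \ref{D}}
The generalized function $f(x,y)-f(y,x)$ has the same invariance as $f$. So
it is enough to show that $f=0$ when $f(y,x)=-f(x,y)$. View $f$ as a
distribution by means of the Haar measure. Consider the automorphism
$\Phi\mapsto\Phi^\flat$ of $\CS(M\times M)$ given by
\[
 \Phi^\flat(x,y):=\int_M\Phi(x,b)\,\psi(\tr by)\,db.
\]
A change of variables and Fourier inversion give, respectively,
\[
 (\Phi^{g,h})^\flat(x,y)=\abs{\det gh}^{-n}\,\Phi^\flat(gxh,h^{-1}yg^{-1}),
 \qquad(\widehat\Phi)^\flat(x,y)=\Phi^\flat(y,x).
\]
Therefore $T(\Phi):=f(\Phi^\flat)$ satisfies \eqref{equiv} and \eqref{odd}.
By Theorem \ref{vanish}, $T=0$, and so $f=0$.\qed

\section{Proof of Theorem \ref{C}}\label{s4}

For $0\leq m\leq n$, put $G_m:=\GL_{2m}(\rk)$ and $\eps:=\diag(1_m,-1_m)$.
Let $H_m$ be the centralizer of $\eps$ in $G_m$. We use the symbols $\eps$,
$w$, $*$ and $\chi$ in every size. Put
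\[
 \fv_m:=\{X\in\gl_{2m}(\rk)\mid\eps X=-X\eps\}.
\]
Its elements are the matrices $X=\smat0xy0$. Conjugation by $H_m$ is the
action on pairs $(x,y)$ that occurs in Theorem \ref{D}, and $X':=wXw$ is
obtained by exchanging $x$ and $y$.

Splitting both halves of $\rk^{2n}=\rk^n\oplus\rk^n$ as
$\rk^m\oplus\rk^{n-m}$ gives a decomposition
$\rk^{2n}=\rk^{2m}\oplus\rk^{2(n-m)}$. We write $g_1\oplus g_2$ for the
corresponding embedding of $G_m\times G_{n-m}$ in $G$. Then
$\eps=\eps\oplus\eps$, $w=w\oplus w$, and
$\chi(h_1\oplus h_2)=\chi(h_1)\chi(h_2)$. Define
\[
 \Delta(X,Y):=\det(1+X)\det(1+Y)\det(1-X\otimes Y),
\]
\[
 Z_m:=\{(X,Y)\in\fv_m\times\fv_{n-m}\mid\Delta(X,Y)\neq0\},
\]
and
\[
 s(X,Y):=(1+X)\oplus w(1+Y)\in G,\qquad(X,Y)\in Z_m.
\]

\begin{lem}\label{slice}
The maps
\[
 \Psi_m:H\times Z_m\times H\to G,\qquad(h,X,Y,h')\mapsto h\,s(X,Y)\,h'
 \qquad(0\leq m\leq n)
\]
are submersions, and their images cover $G$.
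\end{lem}

\begin{proof}
We begin with two observations. First, $(X,h)\mapsto(1+X)h$ is an open
embedding of $\{X\in\fv_m\mid\det(1+X)\neq0\}\times H_m$ in $G_m$. Its image
consists of the $g$ with invertible diagonal blocks, that is, with
$\eps g+g\eps$ invertible. In the same way, $(Y,h)\mapsto w(1+Y)h$
parametrizes the $g\in G_{n-m}$ with $\eps g-g\eps$ invertible.

Second, put $\eps_g:=g\eps g^{-1}$ and $u(g):=\eps\eps_g$. Then $u(gh)=u(g)$
for $h$ commuting with $\eps$, and
\[
 u(1+X)=(1-X)(1+X)^{-1},\qquad u(w(1+Y))=-w(1-Y)(1+Y)^{-1}w.
\]
The equation $\frac{1-\lambda}{1+\lambda}=-\frac{1-\mu}{1+\mu}$ is equivalent
to $\lambda\mu=1$. So $\det(1-X\otimes Y)\neq0$ if and only if these two
matrices have no common eigenvalue in an algebraic closure of $\rk$.

It suffices to check submersivity at points with $h=h'=1$. Put $g=s(X,Y)$,
and let $\fh$ be the Lie algebra of $H$. The image of the differential,
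translated on the right to $\gl_{2n}(\rk)$, contains $\fh$ and $\Ad(g)\fh$.
By the first observation it also contains
$\gl_{2m}(\rk)\oplus\gl_{2(n-m)}(\rk)$. Let $A$ be orthogonal to this image
under the trace form. Then $A$ anticommutes with $\eps$ and with $\eps_g$, so
it commutes with $u(g)$. It also maps each of $\rk^{2m}$ and $\rk^{2(n-m)}$
into the other. The restrictions of $u(g)$ to these subspaces have no common
eigenvalue, so $A=0$. Thus $\Psi_m$ is a submersion.

Now let $g\in G$ be arbitrary, and put $u=u(g)$. Write
$\rk^{2n}=E_1\oplus E_2$, where $E_1$ and $E_2$ are the kernel and the image
of $(u-1)^{2n}$. The involutions $\eps$ and $\eps_g$ both conjugate $u$ to
$u^{-1}$, so they preserve $E_1$ and $E_2$. The operator
$\eps+\eps_g=\eps(1+u)$ is invertible on $E_1$, the operator
$\eps-\eps_g=\eps(1-u)$ is invertible on $E_2$, and
\[
 (\eps\pm\eps_g)\,\eps=\pm\eps_g\,(\eps\pm\eps_g).
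\]
Hence
\[
 \tr(\eps_g|_{E_1})=\tr(\eps|_{E_1}),\qquad
 \tr(\eps_g|_{E_2})=-\tr(\eps|_{E_2}).
\]
Since $\tr\eps=\tr\eps_g=0$, all four traces are zero. So on each $E_i$, each
of the two involutions has eigenspaces of equal dimension.

After multiplying $g$ on the left by an element of $H$, we may therefore
assume that $E_1=\rk^{2m}$ and $E_2=\rk^{2(n-m)}$ for some $m$. Moreover
$\eps_g=\eps_{g_1\oplus g_2}$ for some $g_1\in G_m$ and $g_2\in G_{n-m}$,
which means that $g\in(g_1\oplus g_2)H$. The matrices
\[
 \eps g_1+g_1\eps=(\eps+\eps_g)|_{E_1}\,g_1,\qquad
 \eps g_2-g_2\eps=(\eps-\eps_g)|_{E_2}\,g_2
\]
are invertible. By the first observation,
$g\in\bigl((1+X)\oplus w(1+Y)\bigr)H$ for some $X$ and $Y$. By the second,
$(X,Y)\in Z_m$, because $u|_{E_1}$ and $u|_{E_2}$ have no common eigenvalue.
\end{proof}

As $X'$ is conjugate to $X$, the map $(X,Y)\mapsto(X',Y)$ preserves $Z_m$.
The next lemma shows that this is all that remains of $*$ on the slice.

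\begin{lem}\label{star}
For $(X,Y)\in Z_m$, we have $s(X,Y)^*=c\;s(X',Y)\;c'$, where
\[
 c:=\eps\oplus(-\eps)\in H,\qquad
 c':=\eps(1-X'^2)^{-1}\oplus\eps(1-Y^2)^{-1}\in H.
\]
Furthermore, $\chi(c)\chi(c')=\eta(\det s(X,Y))^{-1}$.
\end{lem}

\begin{proof}
We have $(1+X)^*=(1+X')^{-1}$ and $(w(1+Y))^*=w(1+Y)^{-1}$. The first
assertion follows from $w\eps=-\eps w$ and the identity
\[
 (1+Y)^{-1}=(1-Y)(1-Y^2)^{-1}=\eps(1+Y)\eps(1-Y^2)^{-1},
\]
applied to $Y$ and to $X'$. Both diagonal blocks of $1-Y^2$ have determinant
$\det(1+Y)$, so $\chi(1-Y^2)=\eta(\det(1+Y))$. Likewise
$\chi(1-X'^2)=\eta(\det(1+X))$. Finally,
$\chi(c)\chi(\eps\oplus\eps)=\eta(-1)^{n-m}$, and $w\in G_{n-m}$ has
determinant $(-1)^{n-m}$. This gives the second assertion.
\end{proof}

Let $f$ be as in Theorem \ref{C}, and fix $m$. By equivariance, the pullback
of $f$ along $\Psi_m$ has the form
\[
 \chi(h)\,F(X,Y)\,\chi(h')
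\]
for a generalized function $F$ on $Z_m$. Since $f$ is invariant under
conjugation by $H$, $F$ is invariant under conjugation of $X$ by $H_m$. In
the archimedean case, push-forward along a Nash submersion maps Schwartz
densities continuously to Schwartz densities \cite[Theorem B.2.4]{AG}. Hence
the pullback of $f$ is tempered, and so is $F$.

By Lemma \ref{star},
\[
 \Psi_m(h,X,Y,h')^*=\Psi_m(h'^*c,\,X',\,Y,\,c'h^*),
\]
and the substitution on the right is an analytic automorphism of
$H\times Z_m\times H$. Using \eqref{chistar} and the value of
$\chi(c)\chi(c')$, we see that the pullback of $\eta(\det g)f(g^*)$ is
\[
 \chi(h)\,F(X',Y)\,\chi(h').
\]
In view of Lemma \ref{slice}, it remains to prove that $F(X',Y)=F(X,Y)$.
This is trivial for $m=0$, so assume $m\geq1$.

Fix $(X_0,Y_0)\in Z_m$. Let $\ch(X)\in\rk^{2m}$ be the vector of non-leading
coefficients of the characteristic polynomial of $X$. Then $\Delta(X,Y)$ is a
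polynomial in $\ch(X)$ and $Y$. So there are a function
$\rho\in\Cc(\rk^{2m})$, equal to $1$ near $\ch(X_0)$, and an open
neighborhood $B$ of $Y_0$, such that $\abs{\Delta}$ has a positive lower
bound on the set where $\ch(X)\in\supp\rho$ and $Y\in B$. For $\phi\in\Cc(B)$,
the map
\[
 \Phi\mapsto\rho(\ch(X))\,\Phi(X)\,\phi(Y)
\]
is then continuous from $\CS(\fv_m)$ to $\CS(Z_m)$. (In the archimedean case,
note that all derivatives of $\rho\circ\ch$ have polynomial growth.)
Composing it with $F$, we obtain an $H_m$-invariant tempered generalized
function on $\fv_m$. By Theorem \ref{D}, the latter is invariant under
$X\mapsto X'$. Since $\ch(X')=\ch(X)$, and since products $\Phi(X)\phi(Y)$
span a dense space of test functions, $F(X',Y)=F(X,Y)$ near $(X_0,Y_0)$.
This proves Theorem \ref{C}, and with it Theorem \ref{B}.\qed

\section{Proof of Theorem \ref{A}}\label{s5}

We use the integrals of Friedberg and Jacquet \cite{FJ}, as in
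\cite{JR,AGJ,CS}. Put $\tau(g):=\diag(g,1)$ and $\nu(b):=\smat1b01$. For
$\lambda\in\Hom_S(\pi,\psi_S)$ and $v\in\pi$, define
\[
 \phi_v(g):=\lambda\bigl(\pi(\tau(g))v\bigr),\qquad g\in\GL_n(\rk).
\]
Since $\tau(g)\nu(b)=\nu(gb)\tau(g)$, we have
\begin{equation}\label{kir}
 \phi_{\pi(\nu(b))v}(g)=\psi(\tr gb)\,\phi_v(g),\qquad b\in M.
\end{equation}
The following estimate is standard (compare \cite[Lemma 6.1]{JR}). We include
a proof.

\begin{lem}\label{conv}
For all sufficiently large real $s$, the integral
\[
 I_\lambda(v):=\int_M\phi_v(g)\,\abs{\det g}^s\,dg
\]
converges absolutely for every $v\in\pi$, and is continuous in $v$.
\end{lem}

\begin{proof}
Let $\abs g$ be the largest absolute value of an entry of $g$, and put
$\|g\|:=1+\abs g+\abs{\det g}^{-1}$. It suffices to find $N$, independent of
$v$, such that for every $j\geq0$,
\[
 \abs{\phi_v(g)}\leq C_j(v)\,(1+\abs g)^{-j}\,\|g\|^N,
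\]
where $C_j$ is a continuous seminorm in the archimedean case. Any $s\geq N$
then works.

Let $\rk$ be archimedean. The case $j=0$ follows from the moderate growth of
$\pi$. Differentiating \eqref{kir} in $b$ shows that the product of $\phi_v$
with any polynomial in the real coordinates of $g$ equals $\phi_{Av}$, where
$A$ lies in the universal enveloping algebra and does not depend on $v$. This
gives the estimate for all $j$.

Let $\rk$ be non-archimedean. By \eqref{kir} and the smoothness of $v$, the
function $\phi_v$ vanishes outside a compact subset $C$ of $M$. Let $Q$ be
the group of invertible matrices $\smat10cd$. Since
\[
 \tau(g)^{-1}\mat10cd\tau(g)=\mat10{cg}d,
\]
some neighborhood $Q_0$ of $1$ in $Q$ fixes $\pi(\tau(g))v$ for all
invertible $g\in C$. The Lie algebras of $S$ and $Q$ are complementary, so
$(\ker\psi_S)\,Q_0$ contains a compact open subgroup $K$ of $G$. On $C$, the
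function $\phi_v$ is therefore unchanged if $\lambda$ is replaced by its
average over $K$, which lies in $\pi^\vee$. It remains to recall that the
smooth matrix coefficients of $\pi$ are $O(\|x\|^N)$ on $G$, with $N$
depending only on $\pi$. Indeed, by irreducibility they are linear
combinations of translates of a single one. For that one the bound follows
from the Cartan decomposition, which expresses the Hecke operator of $x$, on
the finite dimensional space of vectors fixed by a principal congruence
subgroup, as a product of $O(1+\log\|x\|)$ operators from a fixed finite set.
\end{proof}

Let $L\subset\Hom_S(\pi,\psi_S)$ be a finite dimensional subspace, and take
$s$ so large that Lemma \ref{conv} applies to a basis of $L$. The identity
\[
 \tau(g)\diag(a,d)=\diag(d,d)\,\tau(d^{-1}ga)
\]
shows that $\lambda\mapsto I_\lambda$ is a linear map
$L\to\Hom_H(\pi,\chi_s)$, where
\[
 \chi_s(\diag(a,d)):=\psi_S(\diag(d,d))\,\abs{\det(da^{-1})}^{s+n}.
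\]
Suppose that $I_\lambda=0$. By \eqref{kir}, for every $v\in\pi$ the
integrable function $\phi_v\cdot\abs{\det}^s$ on $M$ has zero Fourier
transform. As $\phi_v$ is continuous on $\GL_n(\rk)$, we get
$\lambda(v)=\phi_v(1)=0$. So the map $\lambda\mapsto I_\lambda$ is injective,
and Theorem \ref{B} gives $\dim L\leq1$. This proves Theorem \ref{A}.\qed

\end{document}
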